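\documentclass[11pt]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathrm{P}_{\!#1}}
\newcommand{\Expec}[1]{\mathrm{E}_{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\RR}{RR}

\title{A Short Proof of the Uniform Bound on the Resampling Risk\\
of Sequential Monte Carlo Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gandy's sequential algorithm decides by simulation whether a $p$-value exceeds a threshold. Its error probability is bounded uniformly in the $p$-value, and its expected running time is finite away from the threshold. We give a short, self-contained proof of these results under their original hypotheses. The original proof uses Hoeffding's inequality twice and quotes a theorem of Uhlmann on binomial medians, in two cases. We replace the former by a single product of two Markov bounds, and the latter by reflecting a density on the logarithmic scale. The argument also bounds the tail of the running time explicitly at every step.
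\end{abstract}

\section{Introduction}

Suppose that the $p$-value $p$ of a test cannot be computed, but that the test statistic can be simulated under the null hypothesis. Recording whether each simulated value is at least the observed one gives a sequence of Bernoulli trials with success probability $p$. From these trials one forms an estimate $\hat p$ and compares it with a threshold $\alpha$. The \emph{resampling risk} is the chance that this comparison gives the wrong answer:
\[
\RR_p(\hat p)=
\begin{cases}
\Prob{p}(\hat p>\alpha), & p\le\alpha,\\
\Prob{p}(\hat p\le\alpha), & p>\alpha.
\end{cases}
\]
No fixed number of trials makes it small for all $p$. \citet{Gandy2009} constructed an open-ended algorithm, now known as SIMCTEST, for which
\[
\sup_{p\in[0,1]}\RR_p(\hat p)\le\epsilon,
\]
where $\epsilon\le 1/4$ is chosen by the user.

Here we give a simpler proof of this theorem, and of the accompanying theorem on the running time, for the same algorithm and under the same hypotheses. The upper stopping boundary $U_n$ is defined by a recursion, but its position is controlled by two inequalities for the number $S_n$ of successes in $n$ trials:
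\[
\Prob{\alpha}(S_n\ge U_n-1)>\epsilon_n-\epsilon_{n-1},
\qquad
\Prob{\alpha}(S_n\ge U_n)\le 2\epsilon_n.
\]
In these, $\epsilon_n$ is the error allowed up to step $n$. The first inequality makes the algorithm stop, and the second puts the estimate on the correct side of $\alpha$. Each deduction takes one short calculation. We use nothing beyond Markov's inequality, the weak law of large numbers and the density of a uniform order statistic.

The proof of \citet{Gandy2009} has three parts. A coupling reduces the probability of a wrong exit to the case $p=\alpha$. We keep this idea, which is Lemma~3 of that paper. Next, the inequality of \citet{Hoeffding1963} is applied once to bound $U_n$ by an auxiliary sequence, and again to bound the tail of the stopping time for large $n$. We obtain the tail bound directly and read off the growth of $U_n$ from it. Our calculation is an instance of the method of \citet{Chernoff1952}, arranged so that the unknown boundary cancels. Finally, the sides of $n\alpha$ on which the boundaries lie are found from \citet[Satz~6]{Uhlmann1966}, with separate cases for the two halves of the range of $S_n$. We prove what is needed in a few lines and in one case.

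The fact needed is that $\Prob{\alpha}(S_n\ge k)\ge1/2$ for integers $k\le n\alpha$. It is classical; see also \citet{JogdeoSamuels1968} and \citet{KaasBuhrman1980}. Comparing a distribution with its reflection is also a classical way of locating a median; see \citet{GroeneveldMeeden1977}, \citet{vanZwet1979}, \citet{Siegel2001} and, for beta distributions, \citet{Arab2021}. What makes our argument short is that the reflection is done after taking logarithms. We claim no priority for so elementary a device.

\citet{Ding2020} obtain a uniform bound by changing the algorithm. Their boundaries come from the confidence sequence of \citet{Robbins1970} and \citet{Lai1976}, and their proof quotes those papers and Gandy's coupling lemma. It does not cover the recursive boundaries, which allow the user to choose how the error is spent. Later work with the recursive boundaries, such as \citet{GandyRubinDelanchy2013} and \citet{GandyHahnDing2020}, builds on the original theorems.

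Section~\ref{sec:algorithm} recalls the algorithm and states the two theorems. Section~\ref{sec:remarks} explains the choice of scale and records some by-products, none of which is used in the proofs. The proofs are in the appendix.

\section{The Algorithm and Key Results}
\label{sec:algorithm}

Under $\Prob{p}$, let $X_1,X_2,\dots$ be independent Bernoulli variables with parameter $p$, and put $S_n=X_1+\dots+X_n$. Fix a threshold $\alpha$ and a bound $0<\epsilon<1/2$. Fix also a \emph{spending sequence} in the spirit of \citet{LanDeMets1983}, that is, a non-decreasing sequence with $0\le\epsilon_n<\epsilon$ and $\epsilon_n\to\epsilon$. For $n\ge2$ write $\delta_n=\epsilon_n-\epsilon_{n-1}$.

Given integer boundaries $L_n$ and $U_n$, sampling ends at
\[
\tau=\inf\{n\in\N: S_n\ge U_n\text{ or }S_n\le L_n\},
\]
where $\N=\{1,2,\dots\}$. The upper and lower exits up to step $n$ are the events
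\[
A_n=\{\tau\le n,\ S_\tau\ge U_\tau\},\qquad
B_n=\{\tau\le n,\ S_\tau\le L_\tau\},
\]
and we put $A=\bigcup_nA_n$ and $B=\bigcup_nB_n$. Gandy's boundaries are $U_1=2$, $L_1=-1$ and, for $n\ge2$,
\begin{equation}
\label{eq:def}
\begin{split}
U_n&=\min\{j\in\N:\Prob{\alpha}(\tau\ge n,\ S_n\ge j)+\Prob{\alpha}(A_{n-1})\le\epsilon_n\},\\
L_n&=\max\{j\in\Z:\Prob{\alpha}(\tau\ge n,\ S_n\le j)+\Prob{\alpha}(B_{n-1})\le\epsilon_n\}.
\end{split}
\end{equation}
The recursion is well defined and gives
\begin{equation}
\label{eq:budget}
\Prob{\alpha}(A_n)\le\epsilon_n,\qquad \Prob{\alpha}(B_n)\le\epsilon_n .
\end{equation}
Indeed, \eqref{eq:budget} is trivial for $n=1$; assume it for $n-1$. Then $j=n+1$ satisfies the first condition in \eqref{eq:def}, and $j=-1$ satisfies the second. For $j\le0$ in the first, or $j\ge n$ in the second, the left-hand side is at least $1-\epsilon_{n-1}>\epsilon_n$. So both extrema exist, and the minimum may equally be taken over $\Z$. At these extrema the left-hand sides are $\Prob{\alpha}(A_n)$ and $\Prob{\alpha}(B_n)$.

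The first result concerns the running time and the probability of a wrong exit.

\begin{theorem}[{\citealp[Theorem~1]{Gandy2009}}]
\label{th:stop}
Let $\epsilon<1/2$ and $\log\delta_n=o(n)$. Then $U_n/n\to\alpha$, $L_n/n\to\alpha$, and $\Expec{p}(\tau)<\infty$ for every $p\ne\alpha$. Moreover,
\begin{equation}
\label{eq:wrong}
\Prob{p}(A)\le\epsilon\quad\text{for }p\le\alpha,
\qquad
\Prob{p}(B)\le\epsilon\quad\text{for }p\ge\alpha.
\end{equation}
\end{theorem}

The algorithm reports $\hat p=S_\tau/\tau$ if $\tau<\infty$. By convention, $\hat p=\alpha$ if $\tau=\infty$. The main result is the following.

\begin{theorem}[{\citealp[Theorem~2]{Gandy2009}}]
\label{th:risk}
Let $\epsilon\le1/4$ and $\log\delta_n=o(n)$. Then
\[
\sup_{p\in[0,1]}\RR_p(\hat p)\le\epsilon .
\]
\end{theorem}

For $n\ge2$, the threshold $\alpha=0$ gives $(L_n,U_n)=(-1,1)$, and $\alpha=1$ gives $(L_n,U_n)=(n-1,n+1)$. Both theorems are immediate in these cases, so from now on $0<\alpha<1$.

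\section{Remarks}
\label{sec:remarks}

\subsection{The Logarithmic Scale}

The tail $\Prob{\alpha}(S_n\ge k)$ is the value at $\alpha$ of the distribution function of a $\mathrm{Beta}(k,n-k+1)$ variable. This variable is skewed to the right for small $k$ and to the left for large $k$. Accordingly, the original proof bounds a beta median by the mode in one case and by the mean in the other.

The logarithm of the variable behaves better. For $1\le k<n$ its density is proportional to the binomial likelihood $t^k(1-t)^{n-k}$, viewed as a function of $\log t$. Its mode is therefore exactly at $t=k/n$, the point of interest, and it is skewed to the left for every such $k$. Lemma~\ref{le:median} verifies this in one display.

\subsection{Number of Steps}

Inequality \eqref{eq:tail} in the appendix and its mirror image show that, for any spending sequence,
\begin{equation}
\label{eq:explicit}
\delta_n\,\Prob{p}(\tau>n)\le\bigl(1-(p-\alpha)^2\bigr)^n
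\qquad(n\ge2,\ 0\le p\le1).
\end{equation}
For the default choice $\epsilon_n=\epsilon n/(\kappa+n)$, with $\kappa>0$, this gives
\[
\Prob{p}(\tau>n)\le\frac{(\kappa+n)^2}{\epsilon\kappa}\,e^{-n(p-\alpha)^2}.
\]

\subsection{Weaker Conditions}

The proof of Theorem~\ref{th:risk} needs the condition on $\delta_n$ only to ensure that $\Prob{p}(\tau=\infty)=0$ for $p>\alpha$. By \eqref{eq:explicit}, it is enough that $\limsup_n\delta_n^{1/n}=1$. In particular, the spending sequence may be constant over long stretches.

The constant $1/4$ can be raised to $1/3$ at the price of one quoted result. The inequality of \citet{Harris1960} states that if $C$ and $D$ are increasing events in finitely many independent Bernoulli variables, then $\mathrm P(C\cap D)\ge\mathrm P(C)\mathrm P(D)$. Take $C=\{S_n\ge U_n\}$, and let $D$ be the complement of $B_n$. The event $D$ is increasing, because $B_n$ occurs exactly when, for some $m\le n$, we have $S_m\le L_m$ and $S_i<U_i$ for all $i<m$. Since $C\cap D\subset A_n$, \eqref{eq:budget} gives
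\[
\Prob{\alpha}(S_n\ge U_n)\le\frac{\epsilon_n}{1-\epsilon_n},
\]
which is less than $1/2$ when $\epsilon\le1/3$. The proof of Theorem~\ref{th:risk} then goes through with this bound in place of \eqref{eq:high}. We do not claim that $1/3$ is optimal.

\section{Conclusions}

Besides monotonicity in $p$, Gandy's two theorems rest on two facts about a single binomial count. Opposite tails under two different parameters have an exponentially small product, and the count reaches the integer part of its mean with probability at least $1/2$. Both facts follow from a short calculation.

\appendix

\section{Proofs}

By \eqref{eq:budget} we have $\Prob{\alpha}(\tau\le n)\le2\epsilon_n<1$. Hence $L_n<U_n$, since otherwise $\tau\le n$ would be certain. As $S_n\ge U_n$ forces $\tau\le n$,
\begin{equation}
\label{eq:high}
\Prob{\alpha}(S_n\ge U_n)\le2\epsilon_n .
\end{equation}
For $n\ge2$, the integer $j=U_n-1$ violates the first condition in \eqref{eq:def}, while $\Prob{\alpha}(A_{n-1})\le\epsilon_{n-1}$. Thus
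\begin{equation}
\label{eq:low}
\Prob{\alpha}(S_n\ge U_n-1)>\delta_n .
\end{equation}

The construction is symmetric. Replacing $X_i$, $p$, $\alpha$ by $1-X_i$, $1-p$, $1-\alpha$ interchanges the two lines of \eqref{eq:def}. It turns $(L_n,U_n)$ into $(n-U_n,n-L_n)$, preserves $\tau$, and swaps $A$ and $B$. So it suffices to treat the upper boundary.

When convenient, we take $X_i$ to be the indicator of $\{V_i\le p\}$, where $V_1,V_2,\dots$ are independent and uniform on $(0,1)$.

\begin{lemma}
\label{le:product}
For $\alpha<p\le1$ and every integer $k$,
\[
\Prob{\alpha}(S_n\ge k)\,\Prob{p}(S_n\le k)\le\bigl(1-(p-\alpha)^2\bigr)^n .
\]
\end{lemma}

\begin{proof}
Put $z=p/\alpha>1$. By Markov's inequality, the left-hand side is at most
\[
\Expec{\alpha}\bigl(z^{S_n-k}\bigr)\,\Expec{p}\bigl(z^{k-S_n}\bigr)
=(1-\alpha+p)^n(1-p+\alpha)^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stop}]
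Let $p>\alpha$ and $n\ge2$. Lemma~\ref{le:product} with $k=U_n-1$, together with \eqref{eq:low}, gives
\begin{equation}
\label{eq:tail}
\delta_n\,\Prob{p}(\tau>n)\le\delta_n\,\Prob{p}(S_n<U_n)\le\bigl(1-(p-\alpha)^2\bigr)^n .
\end{equation}
Since $\delta_n^{1/n}\to1$, both probabilities decay geometrically. The first yields $\Expec{p}(\tau)<\infty$. The second, with the weak law of large numbers, yields $\limsup U_n/n\le p$, and this holds for every $p>\alpha$. By symmetry, $\Expec{p}(\tau)<\infty$ for $p<\alpha$, and $\liminf L_n/n\ge\alpha$. As $L_n<U_n$, both ratios tend to $\alpha$.

The event $A$ occurs exactly when, for some $n$, we have $S_n\ge U_n$ and $S_m>L_m$ for all $m<n$. This remains true when the $X_i$ are increased, and hence when $p$ is increased with the $V_i$ held fixed. So for $p\le\alpha$ we get $\Prob{p}(A)\le\Prob{\alpha}(A)\le\epsilon$ from \eqref{eq:budget}. Symmetry gives the other half of \eqref{eq:wrong}.
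\end{proof}

\begin{lemma}
\label{le:median}
If $k$ is an integer with $k\le n\alpha$, then $\Prob{\alpha}(S_n\ge k)\ge1/2$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. The $k$th smallest of $V_1,\dots,V_n$, denoted $V_{(k)}$, has density proportional to $t^{k-1}(1-t)^{n-k}$. Under $\Prob{\alpha}$, the event $S_n\ge k$ is the event that $Y=\log(V_{(k)}/\alpha)$ is at most $0$. The density of $Y$ is
\[
g(y)=c\,e^{ky}(1-\alpha e^y)^{n-k}\qquad(\alpha e^y<1)
\]
for a constant $c>0$, and is zero elsewhere. Let $y>0$ with $\alpha e^y<1$. Expanding the logarithm and using $e^x-e^{-x}\ge2x$ for $x\ge0$, we find
\[
\log\frac{g(-y)}{g(y)}
=-2ky+(n-k)\sum_{j\ge1}\alpha^j\,\frac{e^{jy}-e^{-jy}}{j}
\ge2y\Bigl(-k+\frac{(n-k)\alpha}{1-\alpha}\Bigr)
=2y\,\frac{n\alpha-k}{1-\alpha}\ge0 .
\]
Thus $g(-y)\ge g(y)$ for all $y>0$, and so $\mathrm P(Y\le0)\ge\mathrm P(Y>0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:risk}]
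By \eqref{eq:high}, $\Prob{\alpha}(S_n\ge U_n)\le2\epsilon_n<1/2$. Lemma~\ref{le:median} therefore gives $U_n>n\alpha$, and symmetry gives $L_n<n\alpha$. It follows that
\[
\{\hat p>\alpha\}=A,\qquad \{\hat p\le\alpha\}=B\cup\{\tau=\infty\}.
\]
For $p>\alpha$, the event $\{\tau=\infty\}$ has probability zero by Theorem~\ref{th:stop}. Hence $\RR_p(\hat p)$ equals $\Prob{p}(A)$ for $p\le\alpha$ and $\Prob{p}(B)$ for $p>\alpha$. Both are at most $\epsilon$ by \eqref{eq:wrong}.
\end{proof}

\end{document}
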